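\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tens}{\otimes}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\stat}{stat}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}

\title{\textbf{Combinatorics of $r$-particle irreducible $n$-point
functions via Hopf algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mestre and Oeckl expressed connected $n$-point functions through
1-particle irreducible ones by a recursion built on a coproduct. We
prove such a formula for $r$-particle irreducibility, for every $r$, and
invert it. We also show that for $r\ge5$ no graphical choice of dressed
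vertices can confine the cuts of at most $r$ lines to subgraphs of
bounded size. As an application we find the generating function of
labeled $k$-edge-connected graphs for every $k$.
\end{abstract}

\section{Introduction}

A connected Feynman graph is, in exactly one way, a tree of 1-particle
irreducible (1PI) graphs. Mestre and Oeckl \cite[Theorem~5]{MO} turned
this fact into the algebraic identity
$\sigma=\sum_k\tau^{\tens k}\circ\Lambda^{k-1}$. Here $\sigma$ and
$\tau$ are the connected and the 1PI $n$-point functions, and the maps
$\Lambda^k$ are built recursively from the coproduct on the algebra of
field operators. Resummation schemes often call for $r$-particle
irreducible ($r$PI) graphs, which stay connected when any $r$ internal
lines are cut. For $r\ge2$ different cuts can overlap, and a tree is no
longer visible.

Our main result, Theorem~\ref{thm:main}, is that the identity persists
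for every $r$. The same recursion is applied to composite operators of
degree at most $r$. The form $\tau$ is replaced by the sum of irreducible
graphs with composite insertions, each with its ordinary symmetry factor,
plus an explicit term that does not depend on the interaction. No
assumption is made on the interaction or on 1-point functions. The formula
can be inverted, and for $r=1$ it is that of \cite{MO}.

In our irreducible graphs no cut of at most $r$ lines separates two
interaction vertices, but such a cut may detach a large group of
insertions. The ideal statement would be that, with better dressed
vertices, it detaches only a single vertex or a tree. Our second result,
Theorem~\ref{thm:nogo}, disproves this for every $r\ge5$. Even with
arbitrary complex weights, the detached parts cannot be kept bounded.
Thirdly, Theorem~\ref{thm:count} counts labeled $k$-edge-connected graphs
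for all $k$, in polynomial time when $k$ is fixed. The exact enumerations
known to us cover $k\le3$, see \cite{HR,Po}.

The algebraic method of \cite{MO} has been extended to generate connected
and 1PI graphs by loop number \cite{MO2,Me1,Me2}. Higher irreducibility is
usually approached through the higher Legendre transforms of De~Dominicis
and Martin \cite{DM}, see also \cite{CFR}. The third transform is
irreducible \cite{Pi3}, and so is the fourth up to an explicit reducible
part \cite{VKP}. Carrington and Guo \cite{CG} found that the fifth, in the
usual variables, contains graphs that five cuts divide into two parts with
loops. That a Legendre transform gives \emph{some} tree expansion is
classical; see \cite{JKM} for a formal treatment and \cite{SS} for general
composite fields. The issue here is which graphs make up the vertices of
the trees.

The closest earlier work is that of Pis'mak \cite{Pi}, who defined
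reducibility and dressed vertices for arbitrarily many legs and studied
the graphs of the corresponding transforms. We know these two papers only
through their summaries. They may overlap with Section~\ref{sec:main}, and
we claim no priority for Definition~\ref{def:irr} or
Lemma~\ref{lem:skel}. The proof of that lemma uses the uncrossing of
minimum cuts due to Gomory and Hu \cite{GH}.

Section~\ref{sec:basics} fixes the notation. The tree formula is proved
in Section~\ref{sec:main} and the obstruction in Section~\ref{sec:nogo}.
Section~\ref{sec:appl} contains the applications and
Section~\ref{sec:concl} concludes.

\section{Basic definitions}
\label{sec:basics}

We consider a bosonic theory with fields $\phi(x)$ and a symmetric
invertible propagator $G_F(x,y)$. The set of labels $x$ is taken finite,
so that all our identities are between formal power series. Each label has
a positive integer \emph{weight}, and $G_F$ vanishes between labels of
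different weights. An edge of weight $m$ carries labels of weight $m$ and
counts as $m$ lines in valences and cuts. Weights other than $1$ are
needed only in Section~\ref{sec:count}.

\subsection{Feynman graphs and cuts}

Fix $r$. Graphs may have multiple edges but no self-loops. This amounts to
normal ordering, since self-loops can be absorbed into the vertex factors.
There are two kinds of vertices: \emph{interaction vertices} of any
valence, and \emph{source vertices} of valence between $1$ and $r$.

Let the multi-index $\alpha$ list the labels at a vertex and let $|\alpha|$
be their total weight. An interaction vertex has the factor $v_\alpha$ and
a source vertex the factor $J_\alpha$ or $\psi_\alpha$. These are
independent indeterminates. The \emph{sum} of a class of graphs is the sum
of their values, each divided by the order of its automorphism group.

Let $W(v,J)$ be the sum of all connected graphs. With
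$\Phi_\alpha=\no{\phi^\alpha}/\alpha!$ and the free expectation value
$\langle\,\cdot\,\rangle$,
\[
 \exp W(v,J)=\Big\langle\exp\Big(\sum_\alpha v_\alpha\Phi_\alpha
 +\sum_{1\le|\alpha|\le r}J_\alpha\Phi_\alpha\Big)\Big\rangle .
\]
Thus a source vertex is an insertion of a composite operator. An external
leg is a source vertex of valence $1$.

For a set $X$ of vertices let $d(X)$ be the number of lines leaving $X$.
Checking one edge at a time gives the standard inequalities
\begin{align}
 d(X\cap Y)+d(X\cup Y)&\le d(X)+d(Y),\label{eq:sub}\\
 d(X\setminus Y)+d(Y\setminus X)&\le d(X)+d(Y).\label{eq:pos}
\end{align}
For distinct vertices $a,b$ let $\lambda(a,b)$ be the minimum of $d(X)$
over the sets with $a\in X$ and $b\notin X$. For any third vertex $o$ we
have $\lambda(a,b)\ge\min(\lambda(a,o),\lambda(b,o))$.

A \emph{piece} is a connected set $X$ with $1\le d(X)\le r$, taken with
all edges inside it and with the outgoing lines as its \emph{legs}.
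\emph{Contracting} a piece replaces it by a source vertex with the same
legs.

\begin{dfn}
\label{def:irr}
The \emph{rank} $\rk a$ of a vertex is its valence if $a$ is a source
vertex, and $r+1$ otherwise. A graph is \emph{$r$-irreducible} if
$\lambda(a,b)\ge\min(\rk a,\rk b)$ for all distinct vertices $a,b$.
\end{dfn}

In other words, one side of any cut of $j\le r$ lines consists only of
source vertices of valence at most $j$. If all source vertices are
external legs, this is exactly the $r$PI property. The definition is a
truncated form of maximal local edge-connectivity \cite{HV}.

\subsection{Composite operators and coproduct}

Let $V_r$ be the vector space with basis $\Phi_\alpha$,
$1\le|\alpha|\le r$, and let $V$ be the subspace with $|\alpha|=1$. The
symmetric algebra $\Sym(V_r)$ has the multiplicative coproduct determined
by $\Delta\Phi_\alpha=\Phi_\alpha\tens\mathbf1+\mathbf1\tens\Phi_\alpha$.
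A series $U(\psi)$ \emph{generates} the linear form $u$ on $\Sym(V_r)$
whose value on $\Phi_{\alpha_1}\cdots\Phi_{\alpha_n}$ is
$\partial_{\alpha_1}\cdots\partial_{\alpha_n}U(0)$, where
$\partial_\alpha=\partial/\partial\psi_\alpha$.

The matrix $g(\alpha,\beta)=\langle\Phi_\alpha\Phi_\beta\rangle$ consists
of blocks of symmetric powers of $G_F$ and is invertible. Following
\cite{MO}, with $V_r$ in place of $V$, put
\begin{gather*}
 R=\sum_{\alpha,\beta}g^{-1}(\alpha,\beta)\,\Phi_\alpha\tens\Phi_\beta,
 \qquad Q=\tfrac12R\cdot\Delta,\\
 \Lambda^0=\id,\qquad
 \Lambda^k=\frac1k\sum_{i=1}^kQ_i\circ\Lambda^{k-1},
\end{gather*}
where $Q_i$ applies $Q$ to the $i$th tensor factor. By
\cite[Lemma~10]{MO}, $\Lambda^{k-1}$ applied to a product of $n$
generators is the sum of all trees with $k$ vertices and these $n$ labeled
legs, each divided by its symmetry factor. The edges of the trees stand
for $R$.

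We write $\stat_\psi S$ for the value of a series $S$ at its stationary
point. Whenever we do so, $S$ is $\pm\frac12\psi\cdot g\psi$ plus terms
that involve other variables or have degree at least three. There is then
exactly one stationary point without constant term.

\begin{lem}
\label{lem:trees}
Let $U(v,\psi)$ generate $u$, and let $U(0,\psi)$ have only terms of
degree at least three. Then
$\stat_\psi[\,U(v,\psi+h)-\frac12\psi\cdot g\psi\,]$, as a series in $h$,
generates $\sum_{k\ge1}u^{\tens k}\circ\Lambda^{k-1}$.
\end{lem}
\begin{proof}
Iterating $\psi=g^{-1}\partial U(v,\psi+h)$ gives the stationary point as
the sum of rooted trees with vertices $u$, edges $g^{-1}$ and legs $h$.
At this point $U$ counts every unrooted tree once per vertex and
$\frac12\psi\cdot g\psi$ counts it once per edge. The difference counts it
once. Vertices of valence at most two carry a factor of $v$, so each order
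in $v$ and $h$ involves finitely many trees.
\end{proof}

\section{Connected and $r$PI $n$-point functions}
\label{sec:main}

We need three sums of $r$-irreducible graphs. Let $\Gamma_r(v,\psi)$ be
the sum of those with at least one interaction vertex. For $j\le r$ let
$B_j(\psi)$ be the sum of those with no interaction vertex and largest
valence $j$. It does not depend on $r$. Finally, put
\begin{equation}
 K_r=\sum_{j=1}^r\Big(B_j-\sum_{|\alpha|=j}\psi_\alpha\partial_\alpha
 B_j\Big),\qquad F_\alpha=\partial_\alpha B_{|\alpha|}.
 \label{eq:K}
\end{equation}
Thus $K_r$ is the sum of the $r$-irreducible graphs without interaction
vertices, each multiplied by $1-\nu$, where $\nu$ is its number of
vertices of largest valence. The graphs with two vertices contribute
$-\frac12\psi\cdot g\psi$ to $K_r$ and $g\psi$ to $F$.

Let $\tau_r$ be the form generated by $\Gamma_r$, and $\kappa_r$ the form
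generated by $K_r+\frac12\psi\cdot g\psi$. Let $\sigma$ be the form on
$\Sym(V)$ given by the connected $n$-point functions, with the bare
propagator left out.

\begin{thm}
\label{thm:main}
For every $r\ge1$ we have, on $\Sym(V)$,
\begin{equation}
 \sigma=\sum_{k=1}^\infty(\tau_r+\kappa_r)^{\tens k}\circ\Lambda^{k-1}.
 \label{eq:main}
\end{equation}
More generally, with all composite insertions included,
\begin{align}
 W(v,J)&=\stat_\psi\big[\,\Gamma_r(v,\psi)+K_r(\psi)+J\cdot F(\psi)\,\big],
 \label{eq:fwd}\\
 \Gamma_r(v,\psi)+K_r(\psi)&=\stat_J\big[\,W(v,J)-J\cdot F(\psi)\,\big].
 \label{eq:inv}
\end{align}
\end{thm}

For $r=1$ the only graph in $B_1$ is a single edge. So $\kappa_1=0$, and
(\ref{eq:main}) is the formula of \cite{MO}. For $r=2$ and unit weights,
$\kappa_2$ is generated by the rings
$-\sum_{n\ge3}\frac{n-1}{2n}\tr(\psi_2G_F)^n$, where $\psi_2$ is the
matrix of bivalent sources. This is the logarithmic term familiar from
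the 2PI formalism.

The proof rests on a decomposition of rooted graphs. Let $\gamma$ be a
connected graph with a root $o$ of either kind. Call $(\gamma,o)$ a
\emph{skeleton} if $\lambda(a,o)\ge\rk a$ for all $a\ne o$. Call a piece
$X$ \emph{tight} if it has a vertex $u$, a \emph{core}, such that
\[
 d(Y)>d(X)\quad\text{whenever}\quad u\in Y\subsetneq X .
\]
Tightness depends only on the piece and not on its surroundings. A single
vertex of valence between $1$ and $r$ is tight.

\begin{lem}
\label{lem:skel}
In a connected rooted graph $(\gamma,o)$ there is exactly one family of
disjoint tight pieces that avoids $o$, covers all other source vertices,
and whose contraction gives a skeleton.
\end{lem}
\begin{proof}
All sets considered avoid $o$. For $u\ne o$, the sets $X\ni u$ with
$d(X)=\lambda(u,o)$ are closed under intersection by (\ref{eq:sub}). Let
$X_u$ be the smallest one.

Suppose $u'\in X_u$. Since $d(X_u\cup X_{u'})\ge d(X_u)$, inequality
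(\ref{eq:sub}) gives $d(X_u\cap X_{u'})\le d(X_{u'})$. Hence
\begin{equation}
 u'\in X_u\quad\Longrightarrow\quad X_{u'}\subseteq X_u. \label{eq:nest}
\end{equation}
Suppose instead that $u'\notin X_u$ and $u\notin X_{u'}$. Then
$d(X_u\setminus X_{u'})\ge d(X_u)$ and
$d(X_{u'}\setminus X_u)\ge d(X_{u'})$. By (\ref{eq:pos}) both are
equalities, so $X_u$ and $X_{u'}$ are disjoint by minimality.

For existence, take the maximal sets among the $X_u$ with
$\lambda(u,o)\le r$. They are disjoint. Each is connected, since the
component of $u$ has no larger cut, and is tight with core $u$. They cover
every vertex with $\lambda(u,o)\le r$, in particular every source vertex
other than $o$. After contraction, each $X_u$ still needs $d(X_u)$ cuts to
be separated from $o$, and each uncovered vertex needs more than $r$. So
the result is a skeleton.

For uniqueness, let $X_1,\dots,X_p$ be any such family, with cores $u_i$,
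and let $Y$ be any set. If $u_i\in Y$, then $d(Y\cap X_i)\ge d(X_i)$, so
$d(Y\cup X_i)\le d(Y)$ by (\ref{eq:sub}). If $u_i\notin Y$, then
$d(X_i\setminus Y)\ge d(X_i)$, so $d(Y\setminus X_i)\le d(Y)$ by
(\ref{eq:pos}). Making these replacements for each $i$ in turn changes $Y$
into a set of vertices of the skeleton. It does not increase $d(Y)$, and
it moves no core and no uncovered vertex.

Therefore $\lambda(u_i,o)=d(X_i)$, and $\lambda(a,o)>r$ for every
uncovered $a\ne o$. It follows that $X_{u_i}\subseteq X_i$, with equality
by tightness. By (\ref{eq:nest}), the family is the one constructed above.
\end{proof}

Let $T_\alpha(v,J)$ be the sum of all tight pieces with legs labeled by
$\alpha$, with no propagators on the legs. These are our dressed vertices.
We have $T_\alpha=J_\alpha+v_\alpha+\cdots$, where the omitted terms have
degree at least two. So $\psi=T(v,J)$ has a formal inverse $J=J(v,\psi)$.

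\begin{lem}
\label{lem:deriv}
We have
\[
 \frac{\partial W}{\partial v_\alpha}(v,J)
 =\frac{\partial\Gamma_r}{\partial v_\alpha}\big(v,T(v,J)\big),\qquad
 \frac{\partial W}{\partial J_\alpha}(v,J)=F_\alpha\big(T(v,J)\big).
\]
\end{lem}
\begin{proof}
A derivative of $W$ is the sum of connected graphs with a root of the
given kind. By Lemma~\ref{lem:skel}, each of them arises exactly once by
inserting tight pieces into the source vertices, other than the root, of a
skeleton. This correspondence commutes with isomorphisms, so it respects
symmetry factors. On sums of graphs it is the substitution $\psi=T$.

It remains to identify the skeletons. Every skeleton is $r$-irreducible,
because $\lambda(a,b)\ge\min(\lambda(a,o),\lambda(b,o))$. If $o$ is an
interaction vertex, the converse is immediate. If $o$ is a source vertex
of valence $j$, then $\lambda(a,o)\le j$ forces all ranks in a skeleton to
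be at most $j$. The skeletons are then the graphs of $B_j$ rooted at a
vertex of valence $j$.
\end{proof}

\begin{lem}
\label{lem:L}
Let $L_r(v,\psi)=W(v,J)-J\cdot F(\psi)$, where $J=J(v,\psi)$. Then
$L_r=\Gamma_r+K_r$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:deriv}, the expression for $L_r$ is stationary in $J$,
and $\partial L_r/\partial v_\alpha=\partial\Gamma_r/\partial v_\alpha$.
As $\Gamma_r(0,\psi)=0$, we only have to show that $L_r(0,\psi)=K_r(\psi)$.
We use induction on $r$. For $r=0$ there are no source vertices and both
sides vanish.

Let $r\ge1$ and $v=0$. A core of a tight piece with $r$ legs and more than
one vertex has valence greater than $r$. There is no such vertex, so
$J_\alpha=\psi_\alpha$ for $|\alpha|=r$.

Now view the source vertices of valence $r$ as the interaction vertices of
a theory at level $r-1$. That is, put $v'_\alpha=\psi_\alpha$ for
$|\alpha|=r$ and $v'_\alpha=0$ otherwise. This changes neither $W$, nor
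the series $T_\beta$ and $F_\beta$ with $|\beta|<r$, nor the rank of any
vertex. In particular $\Gamma_{r-1}(v',\psi)=B_r(\psi)$. Hence
\begin{align*}
 L_r(0,\psi)&=L_{r-1}(v',\psi)-\sum_{|\alpha|=r}\psi_\alpha F_\alpha(\psi)\\
 &=K_{r-1}+B_r-\sum_{|\alpha|=r}\psi_\alpha\partial_\alpha B_r=K_r.
 \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:deriv} and~\ref{lem:L} give (\ref{eq:inv}). They also give
$\partial_\alpha L_r=-J(v,\psi)\cdot\partial_\alpha F$. So for fixed $J$
the series $L_r+J\cdot F$ is stationary at $\psi=T(v,J)$, where its value
is $W(v,J)$. This is (\ref{eq:fwd}).

Finally, let $J=h$ be supported on $|\alpha|=1$. Then
$h\cdot F=h\cdot g\psi$. Put $U=\Gamma_r+K_r+\frac12\psi\cdot g\psi$ and
replace $\psi$ by $\psi+h$ in (\ref{eq:fwd}) to get
\[
 W(v,h)-\tfrac12h\cdot gh
 =\stat_\psi\big[\,U(v,\psi+h)-\tfrac12\psi\cdot g\psi\,\big].
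\]
The left side generates $\sigma$, and Lemma~\ref{lem:trees} gives
(\ref{eq:main}).
\end{proof}

\section{The limit of irreducibility}
\label{sec:nogo}

We now ask whether a different dressing could also remove the cuts that
detach several source vertices. In this section all weights of labels
are~$1$.

A \emph{scheme} assigns a complex number $c(X)$ to each isomorphism class
of pieces, with $c=0$ on single source vertices. It defines a change of
variables: $J_\alpha$ is $\psi_\alpha$ plus the sum of all pieces $X$ with
legs $\alpha$, each evaluated at $(v,\psi)$ and multiplied by $c(X)$. In
the new variables, a connected graph $\gamma$ rooted at an interaction
vertex $o$ enters $\partial W/\partial v$ with the additional factor
\begin{equation}
 f(\gamma)=\sum_{\mathcal X}\ \prod_{X\in\mathcal X}c(X). \label{eq:f}
\end{equation}
The sum runs over all families of disjoint pieces avoiding $o$, the empty
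family included. A Legendre transform in $J$ leaves derivatives in $v$
unchanged, so $f(\gamma)$ is also the weight of $\gamma$ in the transform.

Call the scheme \emph{admissible} if $f(\gamma)=0$ whenever $r$ or fewer
lines separate some interaction vertex from $o$. This is the least one can
ask of $r$-particle irreducibility. Inverting $T$ by iteration gives an
admissible scheme, for which $f$ is the indicator of $r$-irreducibility.

\begin{thm}
\label{thm:nogo}
Let $r\ge5$ and let $c$ be any admissible scheme. For every $N$ there is a
rooted graph $\gamma$ with $f(\gamma)\ne0$ in which at most $r$ lines cut
off a piece that contains a cycle and consists of more than $N$ source
vertices.
\end{thm}

The other side of the cut can be made large as well. Indeed, $f$ does not
change if further interaction vertices are joined to $o$ by $r+1$ lines
each.

We first restrict the support of $c$. Say that a piece $Z$ \emph{splits}
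if it is the disjoint union of non-empty sets $A,A'$ with $d(A)<d(Z)$ and
$d(A')<d(Z)$.

\begin{lem}
\label{lem:split}
If $c$ is admissible and $Z$ is a piece of source vertices that splits,
then $c(Z)=0$.
\end{lem}
\begin{proof}
We use induction on the size of $Z$. Let $n$ and $n'$ be the numbers of
legs of $Z$ at $A$ and at $A'$, and let $e$ lines join $A$ to $A'$.
Splitting means $e<\min(n,n')$. Attach the first $n$ legs to a new
interaction vertex $u$, and the others to the root $o$. Then
$\mu=\lambda(u,o)\le e<r$. Add $r-\mu$ lines from $u$ to $o$ and call the
result $\gamma$.

In $\gamma$ we have $\lambda(u,o)=r$, so $f(\gamma)=0$. Both $\{u\}$ and
$\{u\}\cup Z$ have $d>r$. By (\ref{eq:sub}) there is a largest set
$X\ni u$ avoiding $o$ with $d(X)=r$. It contains every piece through $u$,
and it does not contain $Z$.

Group the terms of (\ref{eq:f}) by the subfamily $\mathcal Y$ of pieces
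not contained in $X$. These pieces are subsets of $Z$. The group with
$\mathcal Y=\{Z\}$ contributes $c(Z)$, since $\{u\}$ is not a piece. We
show that every other group contributes zero.

By induction we may assume that no $Y\in\mathcal Y$ splits. Suppose $Y$
meets $X$. Maximality gives $d(X\cup Y)>r$, so $d(Y\cap X)<d(Y)$ by
(\ref{eq:sub}). Hence $d(Y\setminus X)\ge d(Y)$. The members of
$\mathcal Y$ are disjoint, so we can remove them from $X$ one at a time,
and by (\ref{eq:pos}) no removal increases $d$. Thus
$X'=X\setminus\bigcup\mathcal Y$ contains $u$ and has $d(X')\le r$.

The remaining pieces range over all disjoint families inside $X'$. Their
sum is the value of $f$ on the graph obtained by merging everything outside
$X'$ into the root. This vanishes by admissibility.
\end{proof}

Next we construct test graphs. Put $m=\lfloor(r-1)/2\rfloor$, so that
\[
 m\ge2,\qquad 2m<r\le2m+2 .
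\]
Start with a source vertex $z$ from which $r$ \emph{strands} emerge,
numbered modulo $r$. A vertex of \emph{type} $i$ is a source vertex of
valence $2m$ through which the strands $i,\dots,i+m-1$ pass.

For a sequence $w=(\ell_1,\dots,\ell_{k})$ of positive integers, lead the
strands through a \emph{run} of $\ell_1$ vertices of type $1$, then through
a run of $\ell_2$ vertices of type $2$, and so on. This gives a piece
$Z(w)$ with $r$ legs. Its vertices are linearly ordered, starting with $z$,
and consecutive vertices share a strand. Let $C_\ell$ be a single run of
length $\ell$, viewed as a piece with $2m$ legs. When $f$ is applied to a
piece, it is understood that all legs end at the root.

Now let $w$ have length $k-1\ge0$ and let $\ell\ge1$. Take $Z(w,\ell)$ and
a second copy of $Z(w)$, starting at $z'$. Join their legs on the strands
$k,\dots,k+m-1$, which we call \emph{through strands}. Attach the other
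$2(r-m)$ legs to the root, and call the graph $H(w,\ell)$. It consists of
two copies of $Z(w,\ell)$ that share their last run, the \emph{middle run},
which they traverse in opposite directions.

\begin{lem}
\label{lem:active}
Let $c$ be admissible. A piece $X$ of $Z(w)$ with $c(X)\ne0$ is an initial
part of the order or an interval of a run. A piece $X$ of $H(w,\ell)$ with
$c(X)\ne0$ is of one of these two kinds in one of the copies of
$Z(w,\ell)$.
\end{lem}
\begin{proof}
Consider $Z(w)$ first. If $z\in X$, each strand contributes at least $1$
to $d(X)\le r$. So $X$ meets each strand in an initial segment. As
consecutive vertices share a strand, $X$ is an initial part.

If $z\notin X$, then $d(X)=2s$, where $s$ is the number of maximal segments
of strands lying in $X$. Thus $s\le m+1$. Let $X$ consist of $b$ maximal
intervals of runs. We claim that, for any non-empty set not containing $z$,
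\begin{equation}
 s\ge\min(m+2,\ m+b-1). \label{eq:seg}
\end{equation}
Two types at cyclic distance at least two cover at least $m+2$ strands. So
we may assume that only the types $i$ and $i+1$ occur in $X$. Different
intervals of type $i$ give different segments of strand $i$, because they
are separated by a missing vertex of their run or by a run of type $i-1$.
In the same way, runs of type $i+2$ ensure that different intervals of type
$i+1$ give different segments of strand $i+m$. Each of the $m-1$ strands in
between has at least one segment. This proves (\ref{eq:seg}).

It follows that $b\le2$. If $b=2$, then $d(X)\ge2m+2$ while each interval
has $2m$ legs. So $X$ splits, which Lemma~\ref{lem:split} excludes. Hence
$b=1$.

In $H(w,\ell)$ it suffices to show that $X$ lies in one copy. If $X$
contained both $z$ and $z'$, we would have $d(X)\ge2(r-m)>r$.

Suppose $X$ contains $z$ but not $z'$. Then it meets the $r$ strands from
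$z$ in initial segments and meets no other strand. A vertex of $X$ beyond
the middle run would lie only on through strands, and so have type $k$. To
reach it, strand $k$ must first pass the run of type $k-1$ of the second
copy, which would then lie in $X$. But that run is on strand $k-1$ from
$z'$, which is not a through strand. So $X$ lies in the first copy. The
case with $z$ and $z'$ exchanged is symmetric.

Finally, suppose $X$ contains neither $z$ nor $z'$ and lies in neither
copy. Being connected, it contains the whole middle run. By
(\ref{eq:seg}) it has at least $m+1$ segments in each copy, and exactly $m$
segments are counted twice. So $d(X)\ge2(m+2)>r$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Suppose the statement fails for some $N$. Fix $w$ and introduce the series
\begin{align*}
 q(\xi)&=1+\sum_{\ell\ge1}f(C_\ell)\,\xi^\ell,\\
 p(\xi)&=f(Z(w))+\sum_{\ell\ge1}f(Z(w,\ell))\,\xi^\ell,\\
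 e(\xi)&=f(Z(w))+\sum_{\ell\ge1}c(Z(w,\ell))\,\xi^\ell.
\end{align*}
Evaluate (\ref{eq:f}) using Lemma~\ref{lem:active}, and sort the families
by how far the piece containing $z$ reaches into the last run. If it covers
$j\ge1$ of the $\ell$ vertices, it contributes $c(Z(w,j))$. If no such
piece enters the last run, the pieces inside $Z(w)$ sum to $f(Z(w))$. The
intervals in the remaining $\ell-j$ vertices sum to the coefficient of
$\xi^{\ell-j}$ in $q$. In $H(w,\ell)$ the same happens at both ends of the
middle run. Therefore
\[
 p=e\,q,\qquad
 e^2q=f(Z(w))^2+\sum_{\ell\ge1}f(H(w,\ell))\,\xi^\ell .
\]

A run of length at least two contains a cycle, since $m\ge2$. By our
supposition, $q$, $p$ and $e^2q$ are thus polynomials. As
$q=1+\xi+\cdots$ is not constant, it has a complex root. The identity
$p^2=q\cdot(e^2q)$ shows that $p$ vanishes at this root. If
$p(0)=f(Z(w))\ne0$, then $p$ cannot be constant, so $f(Z(w,\ell))\ne0$ for
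some $\ell\ge1$.

For the empty sequence we have $f(Z(w))=1$. Repeating the last step gives
arbitrarily long sequences $w$ with $f(Z(w))\ne0$. These pieces have $r$
legs and contain cycles, which is a contradiction.
\end{proof}

\section{Extensions and applications}
\label{sec:appl}

\subsection{$r$PI functions from connected ones}

Let $\psi=h$ in (\ref{eq:inv}) be supported on $|\alpha|=1$. Then only
stars contribute to $F$, and only the single edge contributes to $K_r$.
This gives a formula for the ordinary $r$PI functions.

\begin{cor}
\label{cor:rpi}
For every $r\ge1$ the $r$PI $n$-point functions are generated by
\[
 \Gamma_r(v,h)=\tfrac12h\cdot G_Fh+\stat_J\Big[\,W(v,J)
 -\sum_{1\le|\alpha|\le r}J_\alpha\frac{(G_Fh)^\alpha}{\alpha!}\,\Big].
\]
In particular, the sum of all $r$PI vacuum graphs is $\stat_JW(v,J)$.
\end{cor}

\subsection{The usual variables}

Although reducible graphs cannot be avoided, in the usual variables their
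origin can be located. Take unit weights and graphs in which every vertex
but the root is a source vertex. Call a piece \emph{cyclic} if it contains
a cycle. Two sets \emph{overlap} if they meet and neither contains the
other. A \emph{nest} is a family of cyclic pieces, no two of which overlap.

Put $c(X)=\sum(-1)^{|\mathcal N|}$, summed over the nests $\mathcal N$ with
largest member $X$, and put $c=0$ on trees. As in the forest formula of
renormalization, $f(\gamma)$ is then the sum of $(-1)^{|\mathcal N|}$ over
all nests avoiding the root. Thus $f$ is $1$ on trees and $0$ on cyclic
pieces. In other words, the connected functions with at most $r$ legs equal
their tree level expressions in $\psi$, so the $\psi_\alpha$ are the 1PI
vertex functions.

\begin{prop}
If $\gamma$ has no cyclic piece avoiding the root, then $f(\gamma)=1$. If
it has some, and each of them has at least $r$ loops, then $f(\gamma)=0$.
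\end{prop}
\begin{proof}
The first claim is clear. For the second we use a surgery argument in the
style of \cite{Ha}. All sets avoid the root. Choose a cyclic piece $X$ with
$d(X)$ minimal. Passing to a component shows that every set containing a
cycle has $d\ge d(X)$.

Let $Y$ be a cyclic piece overlapping $X$. If $X\cap Y$ contains a cycle,
let $Y^*$ be a fixed component of it with a cycle. By (\ref{eq:sub}),
$d(Y^*)\le d(X\cap Y)\le d(Y)$. Now suppose that $X\cap Y$ is a forest. A
connected union of two forests joined by at most $r$ lines has fewer than
$r$ loops. Hence both $X\setminus Y$ and $Y\setminus X$ contain cycles, and
$d(Y\setminus X)\le d(Y)$ by (\ref{eq:pos}). Let $Y^*$ be a fixed component
of $Y\setminus X$ with a cycle. In both cases $Y^*$ is a cyclic piece
inside $Y$ that does not overlap $X$.

If no member of a nest overlaps $X$, add or remove $X$. Otherwise take a
member $Y$ of smallest size that overlaps $X$, breaking ties by a fixed
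order, and add or remove $Y^*$. Every member strictly inside $Y$ lies in
one component of $Y\cap X$ or of $Y\setminus X$, so the result is a nest.
The members overlapping $X$ are unchanged. We have thus defined a
sign-reversing involution.
\end{proof}

\subsection{Counting $k$-edge-connected graphs}
\label{sec:count}

Let $E_k(t,y)$ be the sum of $t^ny^e/n!$ over all $k$-edge-connected simple
graphs on $\{1,\dots,n\}$, $n\ge1$, where $e$ is the number of edges. The
graph with one vertex is included.

Let $\phi_1,\dots,\phi_r$ be independent formal Gaussian variables with
variances $a_m=(-1)^{m-1}y^m/m$. Normal ordering is given by
\[
 \sum_{j\ge0}\no{(\phi_m+b)^j}\,\frac{s^j}{j!}
 =\exp\big(s(\phi_m+b)-\tfrac12a_ms^2\big).
\]
Take one variable $J_\alpha$ for each $\alpha=(\alpha_1,\dots,\alpha_r)$
with $1\le\sum_mm\alpha_m\le r$, and put
\[
 P_n(J)=\Big\langle\exp\sum_\alpha J_\alpha\prod_{m=1}^r
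 \frac{\no{(\phi_m+na_m)^{\alpha_m}}}{\alpha_m!}\Big\rangle .
\]

\begin{thm}
\label{thm:count}
For every $r\ge1$,
\[
 E_{r+1}(t,y)=\stat_J\ \log\sum_{n\ge0}\frac{t^n}{n!}\,
 (1+y)^{\binom n2}P_n(J).
\]
For fixed $r$, the number of $(r+1)$-edge-connected graphs on $n$ labeled
vertices can be computed in time polynomial in $n$.
\end{thm}
\begin{proof}
Work over $\mathbb Q((y))$. Use labels $1,\dots,r+1$, where the label $m$
has weight $m$. Let $G_F$ be diagonal with entries $a_1,\dots,a_r$ and
$a_{r+1}=\log(1+y)-\sum_{m\le r}a_m$. Set $v_\alpha=t$ for all $\alpha$.
At each order in $t$ and $J$ the sums over graphs converge $y$-adically, so
Corollary~\ref{cor:rpi} applies.

Consider the graphs with $n$ interaction vertices, connected or not. The
edges between a pair of them contribute $\exp\sum_ma_m=1+y$. Each line from
a source vertex ends at one of these $n$ vertices or at another source
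vertex, which gives the factor $P_n(J)$. So the logarithm in the statement
is $W$.

Whether a graph is $r$PI depends only on the total weight of the edges
between each pair of vertices. The edge configurations of total weight
$j\le r$ between a given pair sum to the coefficient of $s^j$ in
$\exp\sum_{m\le r}a_ms^m$. Modulo $s^{r+1}$ this series is $1+ys$. The
configurations of total weight greater than $r$ therefore sum to
$(1+y)-(1+y)=0$. Thus each pair is either not joined, with factor $1$, or
joined by one line, with factor $y$. Hence $\Gamma_r(v,0)=E_{r+1}$.

For the last claim, note that $g$ is diagonal with entries that are
monomials in $y$, so we may put $y=1$. The stationary point satisfies
$J=O(t)$. It suffices to expand $W$ to total degree $n$ in a fixed number
of variables and to iterate the stationarity equation $n$ times. This takes
polynomially many rational operations. The numbers have polynomial length,
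since they are built from trees of total degree $O(n)$ whose vertices are
Gaussian moments of degree $O(rn)$, binomial coefficients, inverse
factorials and powers $2^{O(n^2)}$.
\end{proof}

For $r=1$ the formula reads
$E_2=\stat_J[\,E_1(te^{yJ},y)+\frac12yJ^2\,]$, which is the known relation
between connected and bridgeless graphs.

\section{Conclusions}
\label{sec:concl}

The coproduct recursion of \cite{MO} relates connected and irreducible
functions at every order of irreducibility. Passing from $r=1$ to general
$r$ requires composite insertions and the universal term (\ref{eq:K}). The
irreducible graphs keep their ordinary weights, while cuts among the
insertions remain. By Theorem~\ref{thm:nogo}, from $r=5$ on such cuts
detach arbitrarily large pieces in every admissible scheme. The classical
results for $r\le4$ indicate that this threshold is the right one, although
we have not rederived them in our conventions.

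Our formulas contain signs, both in $\kappa_r$ and in the inversion. We do
not know a recursion that generates the $r$PI graphs for all $r$ without
cancellations, as \cite{Me1} does for $r=1$.

\begin{thebibliography}{99}
\bibitem{MO} \^A.~Mestre and R.~Oeckl, \emph{Combinatorics of $n$-point
functions via Hopf algebra in quantum field theory}, J. Math. Phys.
\textbf{47} (2006), 052301, math-ph/0505066.
\bibitem{MO2} \^A.~Mestre and R.~Oeckl, \emph{Generating loop graphs via
Hopf algebra in quantum field theory}, math-ph/0607036.
\bibitem{Me1} \^A.~Mestre, \emph{Generating connected and 2-edge connected
graphs}, J. Graph Algorithms Appl. \textbf{13} (2009), 251--281.
\bibitem{Me2} \^A.~Mestre, \emph{Combinatorics of 1-particle irreducible
$n$-point functions via coalgebra in quantum field theory},
arXiv:1001.3567.
\bibitem{DM} C.~De~Dominicis and P.~C.~Martin, \emph{Stationary entropy
principle and renormalization in normal and superfluid systems I, II},
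J. Math. Phys. \textbf{5} (1964), 14--30 and 31--59.
\bibitem{CFR} A.~Cooper, J.~Feldman and L.~Rosen, \emph{Legendre transforms
and $r$-particle irreducibility in quantum field theory: the formalism for
fermions}, Ann. Inst. H. Poincar\'e A \textbf{43} (1985), 29--106.
\bibitem{Pi3} Yu.~M.~Pis'mak, \emph{Proof of the 3-irreducibility of the
third Legendre transform}, Theoret. Math. Phys. \textbf{18} (1974),
211--218.
\bibitem{VKP} A.~N.~Vasil'ev, A.~K.~Kazanskii and Yu.~M.~Pis'mak,
\emph{Diagrammatic analysis of the fourth Legendre transform}, Teoret. Mat.
Fiz. \textbf{20} (1974), 181--193.
\bibitem{Pi} Yu.~M.~Pis'mak, \emph{Combinatorial analysis of the
overlapping problem for vertices with more than four legs}, and
\emph{II. Higher Legendre transforms}, Teoret. Mat. Fiz. \textbf{24}
(1975), 34--48 and 177--194.
\bibitem{CG} M.~E.~Carrington and Y.~Guo, \emph{Techniques for $n$-particle
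irreducible effective theories}, arXiv:1010.2978.
\bibitem{JKM} D.~M.~Jackson, A.~Kempf and A.~H.~Morales, \emph{A robust
generalization of the Legendre transform for QFT}, J. Phys. A \textbf{50}
(2017), 225201.
\bibitem{SS} O.~Sulyma and B.~Schneider, \emph{Composite fields and tree
expansions: a unified framework for renormalized vertex decompositions},
arXiv:2608.06449.
\bibitem{GH} R.~E.~Gomory and T.~C.~Hu, \emph{Multi-terminal network
flows}, J. Soc. Indust. Appl. Math. \textbf{9} (1961), 551--570.
\bibitem{HV} A.~Hellwig and L.~Volkmann, \emph{Maximally edge-connected and
vertex-connected graphs and digraphs: a survey}, Discrete Math.
\textbf{308} (2008), 3265--3296.
\bibitem{Ha} A.~Hatcher, \emph{On triangulations of surfaces}, Topology
Appl. \textbf{40} (1991), 189--194.
\bibitem{HR} P.~Hanlon and R.~W.~Robinson, \emph{Counting bridgeless
graphs}, J. Combin. Theory B \textbf{33} (1982), 276--305.
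\bibitem{Po} S.~K.~Pootheri, \emph{Counting classes of labeled 2-connected
graphs}, M.S. thesis, University of Georgia, 2000.
\end{thebibliography}

\end{document}
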